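\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\title{Minimal exponents and Milnor numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal exponent $\alpha$ of an isolated critical point of a holomorphic function in $n$
variables measures the decay of integrals over vanishing cycles. We prove that
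$\alpha\ge n/(1+\mu^{1/n}+\log\mu^{1/n})$, where $\mu$ is the Milnor number. A homogeneous polynomial has
$\alpha=n/(1+\mu^{1/n})$, so the estimate is asymptotically sharp, uniformly in $n$. It improves the known
bound $n/(2\mu^{1/n})$. We also give estimates of Demailly--Pham type in terms of the Milnor
numbers of generic linear sections.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Two basic invariants of an isolated critical point of a function $f:(\C^n,0)\to(\C,0)$ are the Milnor
number $\mu$ and the minimal exponent $\alpha(f)$. The first counts the vanishing cycles, and the second tells
how fast the integrals over them tend to zero. The minimal exponent refines the log canonical threshold, which is
equal to $\min(\alpha(f),1)$. The hypersurface $\{f=0\}$ has a rational singularity exactly when
$\alpha(f)>1$: \cite{Saito}.

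For an ideal of finite colength, sharp lower bounds for the log canonical threshold in terms of multiplicities
were found by de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM} and by Demailly and Pham \cite{DP}. Their natural
counterparts for a function would be the inequalities
\begin{equation}\label{question}
\alpha(f)\ \ge\ \sum_{i=1}^n\frac{\mu^{(i-1)}}{\mu^{(i)}+\mu^{(i-1)}}\,,\qquad\qquad
\alpha(f)\ \ge\ \frac{n}{1+\mu^{1/n}}\,,
\end{equation}
where $\mu^{(i)}$ is the Milnor number of the restriction of $f$ to a generic $i$-dimensional subspace. The first
of them implies the second. It would also strengthen the lower bound conjectured by Teissier \cite{T80} and proved by Dirks
and Musta\c{t}\u{a} \cite{DM}. As far as we know, both inequalities are open, and the best general estimate
in terms of the numbers $\mu^{(i)}$ is the one that follows from \cite{CKM} and \cite{DP}. It asymptotically loses
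a factor of~$2$.

Here we remove this factor in the limit. For every isolated critical point of multiplicity $m$ we prove that
$$
\alpha(f)\ \ge\ \frac{m-1}{m+\log(m-1)}\sum_{i=1}^n\frac{\mu^{(i-1)}}{\mu^{(i)}}\,,\qquad\qquad
\alpha(f)\ \ge\ \frac{n}{1+\mu^{1/n}+\log\mu^{1/n}}\,.
$$
Both estimates are special cases of Theorem~\ref{main}. With the logarithms omitted, they become equalities for
homogeneous polynomials. We do not prove \eqref{question} itself: the logarithmic terms are the price of our method.
What we obtain is that both inequalities \eqref{question} hold up to factors which do not depend on $n$, are never
less than $2/3$, and tend to $1$ as $m$, respectively $\mu^{1/n}$, grows.

No restriction is put on the size of $\alpha(f)$. This matters because for $\alpha(f)>1$ the minimal exponent
is no longer determined by the volumes of the sets $\{|f|\le\tau\}$. Instead, we move the vanishing cycles close to the set where $df$
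is small. This produces a family of arcs along which the Jacobian ideal vanishes to a high order. The numbers
$\mu^{(i)}$ are then estimated through the minors of the Jacobian matrix of this family.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal exponent of a critical point.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\CO$ be the ring of germs of holomorphic functions on $(\C^n,0)$, $n\ge2$, and let $\mm$ be its maximal ideal.
Throughout the paper $f\in\mm^2$ has an isolated critical point at the origin, and
$J=\langle\partial f/\partial x_1,\ldots,\partial f/\partial x_n\rangle$ is its Jacobian ideal. By finite determinacy
we may assume that $f$ is a polynomial.

Let $B$ be a small closed ball around the origin and let $X_\tau=B\cap f^{-1}(\tau)$. Take a holomorphic $n$-form
$\omega$ and a flat family of classes $\delta(\tau)\in H_{n-1}(X_\tau;\Z)$ defined for small $\tau>0$.
There is a convergent expansion
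\begin{equation}\label{expansion}
\int_{\delta(\tau)}\frac{\omega}{df}=\sum_{\beta}\sum_{k=0}^{n-1}a_{\beta,k}\,\tau^{\beta-1}(\log\tau)^k,
\end{equation}
where the exponents $\beta$ are positive rational numbers with bounded denominators: see \cite{Mal74, AGV}.

\begin{definition}
The {\em minimal exponent} (or the {\em Arnold exponent}) $\alpha(f)$ is the least $\beta$ such that
$a_{\beta,k}\ne0$ for some $k$, $\omega$ and $\delta$.
\end{definition}

By \cite{Mal75}, $-\alpha(f)$ is the largest root of the reduced Bernstein--Sato polynomial of $f$.

Let $I\subset\CO$ be an $\mm$-primary ideal. We denote by $e_j(I)$ the Hilbert--Samuel multiplicity of its restriction
to a generic $j$-dimensional linear subspace, and we put $e_0(I)=1$. The Demailly--Pham inequality \cite[Theorem 1.5]{DP} is
\begin{equation}\label{DP}
\lct(I)\ \ge\ \sum_{j=1}^n\frac{e_{j-1}(I)}{e_j(I)}\,.
\end{equation}
The case of equality was recently described in \cite{Eq1, Eq2}. For the Jacobian ideal Teissier \cite{T73, T77} proved that
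\begin{equation}\label{Teissier}
e_j(J)=\mu^{(j)},\qquad 1\le\nu_1\le\nu_2\le\ldots\le\nu_n,\quad\text{where }\ \nu_i=\mu^{(i)}/\mu^{(i-1)}.
\end{equation}
In particular, $\nu_1=m-1$, where $m$ is the multiplicity of $f$, and $\nu_1\cdots\nu_n=\mu$.
The first inequality \eqref{question} can be written as $\alpha(f)\ge\sum_i 1/(1+\nu_i)$.

\begin{example}\label{Brieskorn}
If $f=x_1^{d_1}+\ldots+x_n^{d_n}$ with $2\le d_1\le\ldots\le d_n$, then $\nu_i=d_i-1$ and
$\alpha(f)=\sum_i1/d_i=\sum_i1/(1+\nu_i)$.
\end{example}

Let us recall the closest known results. Denote by $\theta_i$ the \L{}ojasiewicz exponent of the gradient of the restriction of
$f$ to a generic $i$-dimensional subspace. Teissier \cite{T80} conjectured that
$$
\alpha(f)\ \ge\ \sum_{i=1}^n\frac1{1+\theta_i}\,.
$$
After the partial results \cite{Loeser, EM}, this was proved in \cite{DM}. One has $\theta_i\ge\nu_i$: the number $\theta_i$
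is the largest polar invariant of the restriction, whereas $\nu_i$ is their weighted mean, which can be much smaller.
Related questions on the threshold of the ideal $\mm J$ are discussed in \cite{Mus}.

Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite[Theorem 1.2]{CKM} proved that $\alpha(f)\ge\lct(\langle f\rangle+J^2)$.
Together with \eqref{DP} this gives
\begin{equation}\label{CKM}
\alpha(f)\ \ge\ \frac12\sum_{i=1}^n\frac1{\nu_i}\ \ge\ \frac{n}{2\mu^{1/n}}\,.
\end{equation}
None of these lower bounds is used below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weights of a family of arcs.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $L$ be the field of fractions of $\C\{u_2,\ldots,u_n\}$, let $V=L[[t]]$, and let $\ord$ denote the order in $t$
on the field $L((t))$. We shall use the derivations
$$
\partial_1=t\frac{\partial}{\partial t},\quad \partial_2=\frac{\partial}{\partial u_2},\quad\ldots,\quad
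\partial_n=\frac{\partial}{\partial u_n}
$$
of this field. None of them decreases the order.

By a {\em family of arcs} we mean a vector $y=(y_1,\ldots,y_n)\in(tV)^n$. It defines a homomorphism
$\CO\to V$, $h\mapsto h(y)$. For an ideal $I\subset\CO$ we put $\ord I(y)=\min_{h\in I}\ord h(y)$.
Let $D(y)$ be the $n\times n$ matrix with the entry $\partial_jy_i$ in the $i$th row and the $j$th column.

\begin{definition}
The {\em weights} $1\le w_1(y)\le\ldots\le w_n(y)\le\infty$ of the family $y$ are the orders of the invariant factors of
the matrix $D(y)$ over $V$.
\end{definition}

Thus $w_1+\ldots+w_k$ is the least order of a $k\times k$ minor of $D(y)$. In dimension two, invariants of this kind
are known as inner rates: see, e.g., \cite{BFP}.

\begin{lemma}\label{truncation}
Let $y$ be a family of arcs and let $q$ be a positive integer.
\begin{enumerate}
\item If $z\equiv y \bmod t^q$, then $\min(w_i(z),q)=\min(w_i(y),q)$ for all $i$.
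\item There exists $z\equiv y \bmod t^q$ such that $w_i(z)=\min(w_i(y),q)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $D(z)\equiv D(y)\bmod t^q$.

For the second one, let $u$ be the column $(1,u_2,\ldots,u_n)$ and put $z=y+t^qGu$, where $G$ is a complex
$n\times n$ matrix. Then $D(z)=D(y)+t^qGE$, where $E$ is a matrix over $L$ with $\det E=q$.
Write $D(y)=P\diag(t^{w_1},\ldots,t^{w_n})Q$ with $P,Q\in GL_n(V)$, $w_i=w_i(y)$, $t^\infty=0$.
Let $k$ be the number of indices with $w_i<q$.

Divide the $i$th row of $P^{-1}D(z)Q^{-1}$ by $t^{\min(w_i,q)}$ and reduce the result modulo $t$. One gets a block
triangular matrix. Its first diagonal block is the identity matrix of size $k$. The second one is the sum of a matrix
independent of $G$ and of the lower right block of $P(0)^{-1}GEQ(0)^{-1}$. The determinant of this sum is a
polynomial in the entries of $G$ with coefficients in $L$. It is not identically zero, since the sum takes all
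values when $G$ runs over the matrices over $L$. Hence it is non-zero for a suitable complex $G$.
For this $G$ the invariant factors of $D(z)$ are $t^{\min(w_i,q)}$.
\end{proof}

The next statement bounds the multiplicities of an ideal by the weights. For the family
$(t^{w_1},u_2t^{w_2},\ldots,u_nt^{w_n})$ it is the comparison with a diagonal ideal used in \cite[(3.3)]{DP}.
A general family cannot be brought to this form by a change of coordinates. We use instead
an interpolation determinant, as in \cite{BP}.

\begin{proposition}\label{multiplicities}
Let $I\subset\CO$ be an $\mm$-primary ideal, and let $y$ be a family of arcs with finite weights $w_1,\ldots,w_n$.
If $\ord I(y)\ge q$ for a positive integer $q$, then
$$
e_j(I)\cdot w_nw_{n-1}\cdots w_{n-j+1}\ \ge\ q^j\qquad\text{for } j=1,\ldots,n.
$$
\end{proposition}

\begin{proof}
Choose generic linear coordinates in $\C^n$. Then $e_j(I)$ is the multiplicity of the restriction of $I$ to
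$\{x_1=\ldots=x_{n-j}=0\}$. Moreover, by the Cauchy--Binet formula, for each $k$ the least order of a $k\times k$ minor
in the first $k$ rows of $D(y)$ is $w_1+\ldots+w_k$. Therefore column operations over $V$ make $D(y)$ lower triangular with
the diagonal entries $t^{w_k}$. The $k$th column of the new matrix is obtained by applying to $y$ a $V$-linear
combination of $\partial_1,\ldots,\partial_n$. Dividing this combination by $t^{w_k}$, we get a derivation $\xi_k$ of $L((t))$ such that
\begin{equation}\label{xi}
\xi_ky_i=0\ \text{ for } i<k,\qquad \xi_ky_k=1,\qquad \ord(\xi_kc)\ge\ord c-w_k\ \text{ for all } c.
\end{equation}

Fix $j$ and put $r=n-j$, $x'=(x_1,\ldots,x_r)$, $x''=(x_{r+1},\ldots,x_n)$. The ring
$$
V'=\{c\in V:\ \xi_kc=0\ \text{ for all } k>r\}
$$
is the intersection of $V$ with a subfield of $L((t))$, so it is a field or a discrete valuation ring.
It contains $y_1,\ldots,y_r$, and in this way it is a $\C[x']$-algebra. For $h\in V'[x'']$ we denote by $h(y)\in V$ the result of the substitution
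$x_k=y_k$, $k>r$.

For $a=(a_{r+1},\ldots,a_n)\in\Z_{\ge0}^j$ put
$$
\xi^a=\xi_{r+1}^{a_{r+1}}\circ\cdots\circ\xi_n^{a_n},\qquad y^a=\prod_{k>r}y_k^{a_k},\qquad
\langle a,w\rangle=\sum_{k>r}a_kw_k.
$$
Order these exponents lexicographically, comparing the last coordinates first. By \eqref{xi} one has
$\xi^ay^b=0$ for $b<a$ and $\xi^ay^a=a!$.

Let $S\subset\Z_{\ge0}^j$ be a finite set of cardinality $M$, and let
$F\subset V'[x'']$ be the free $V'$-module spanned by the monomials with exponents in $S$. The matrix $(\xi^ay^b)_{a,b\in S}$
is triangular, its determinant is a non-zero constant, and the operators $\xi^a$ are $V'$-linear.
Hence, for every basis $h_1,\ldots,h_M$ of $F$, the determinant of the matrix $\bigl(\xi^a(h_i(y))\bigr)$, $a\in S$, has order zero.
Expanding it and using the last inequality in \eqref{xi}, we obtain
\begin{equation}\label{determinant}
\sum_{i=1}^M\ord h_i(y)\ \le\ \sum_{a\in S}\langle a,w\rangle.
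\end{equation}

Let us choose a basis for which the left hand side is large. For $k\ge1$ put
$\ell_k=\dim_\C\CO/(I^k+\langle x'\rangle)$. By Nakayama's lemma, the $\C[x']$-module $\CO/I^k$ is generated by $\ell_k$ elements.
The same is then true for the $V'$-module
$$
Q_k=V'\otimes_{\C[x']}\CO/I^k=V'[x'']\big/(I^k\cap\C[x])\,V'[x''],
$$
and for each of its submodules, because $V'$ is a principal ideal domain. Let $F_k$ be the kernel of the map $F\to Q_k$.
One has $\ord h(y)\ge kq$ for $h\in F_k$. Let $\overline F$ be the reduction of $F$ modulo the maximal ideal of $V'$.
Since $F/F_k\subset Q_k$, the image of $F_k$ in $\overline F$ has codimension at most $\ell_k$.
These images form a decreasing filtration. Take a basis of $\overline F$ adapted to its finitely many terms with $\ell_k<M$, and lift
each basis vector to the smallest of the corresponding modules $F_k$ to which it lifts (or to $F$, if there is none).
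We get a basis of $F$ which, for every $k$, has at least $M-\ell_k$ elements in $F_k$. Now \eqref{determinant} gives
\begin{equation}\label{count}
q\sum_{k\ge1}\max(M-\ell_k,0)\ \le\ \sum_{a\in S}\langle a,w\rangle.
\end{equation}

Finally, take $S=\{a:\langle a,w\rangle\le T\}$ and let $T\to\infty$. Put $\Pi=w_{r+1}\cdots w_n$ and $e=e_j(I)$.
Then $M\sim T^j/(j!\,\Pi)$, and the right hand side of \eqref{count} is asymptotic to $\frac{j}{j+1}MT$.
Since $\ell_k\sim ek^j/j!$, the left hand side is asymptotic to
$$
q\,\frac{j}{j+1}\,M\left(\frac{j!\,M}{e}\right)^{1/j}\sim\ \frac{j}{j+1}\,MT\cdot\frac{q}{(e\Pi)^{1/j}}\,.
$$
Thus $q^j\le e\Pi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The lower bound.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\psi(s)=s$ for $0<s\le1$ and $\psi(s)=1+\log s$ for $s\ge1$.

\begin{theorem}\label{main}
Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point and let $\nu_i=\mu^{(i)}/\mu^{(i-1)}$.
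Then, for every real number $\nu\ge1$,
$$
\alpha(f)\ \ge\ \frac{1}{1+\nu+\log\nu}\,\sum_{i=1}^n\psi\Bigl(\frac{\nu}{\nu_i}\Bigr).
$$
\end{theorem}

For $\nu=1$ this is the estimate \eqref{CKM}. The theorem will be obtained by applying Proposition~\ref{multiplicities} to the ideal $J$
and to a family of arcs constructed in the next two subsections.

\subsection{Localization of vanishing cycles}

Choose the ball $B$ and then a number $\tau_0>0$ so small that the following standard conditions hold.
The origin is the only critical point of $f$ in $B$. The fibre $X_0$ is contractible. For $0\le\tau\le\tau_0$ the fibre
$f^{-1}(\tau)$ is transversal to $\partial B$, and the set $Y_\tau=B\cap f^{-1}([0,\tau])$ deformation retracts onto $X_0$.
(The last condition follows from the triangulation theorem for semialgebraic functions \cite[Chapter 9]{BCR}.)

On a neighbourhood of $Y_{\tau_0}\setminus\{0\}$ there is a smooth real vector field $v$, tangent to $\partial B$, such that
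\begin{equation}\label{field}
df(v)=1,\qquad |v|\le C/|df|
\end{equation}
for some constant $C>0$. Indeed, near the origin one takes the shortest vector with $df(v)=1$. Near $\partial B$ one uses
transversality, and the two fields are glued by a partition of unity.

Fix a rational number $\eta$ with $0<\eta\le1/2$.

\begin{definition}
For $0<\tau\le\tau_0$, let $N_\tau$ be the set of points $x\in X_\tau$ for which there exists $y\in B$ with
\begin{equation}\label{near}
|x-y|\le C\tau^{\eta},\qquad |df(y)|\le\tau^{1-\eta}.
\end{equation}
Let $N$ be the union of the sets $N_\tau$.
\end{definition}

The set $N$ is semialgebraic, and each $N_\tau$ is compact. The points $y$ are near-critical points of $f$ in the sense of
Yomdin \cite{Yomdin}. The following lemma is a quantitative form of the classical collapse of the Milnor fibre along
the gradient flow.

\begin{lemma}\label{localization}
The map $H_{n-1}(N_\tau;\Z)\to H_{n-1}(X_\tau;\Z)$ is surjective.
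\end{lemma}

\begin{proof}
Let $U=X_\tau\setminus N_\tau$ and let $x\in U$. At all points of $B$ within the distance $C\tau^\eta$ from $x$ one has
$|df|>\tau^{1-\eta}$. In particular, the origin is not one of these points, and at those of them which lie in $Y_\tau$ one has $|v|<C\tau^{\eta-1}$
by \eqref{field}. Therefore the trajectory of $-v$ starting at $x$ cannot leave this set during the time $\tau$.
It stays in $Y_\tau$ and arrives at $X_0\setminus\{0\}$.

Let $W\subset Y_\tau$ be the union of these trajectories. It consists of the points $p\in Y_\tau\setminus\{0\}$
whose trajectory under $v$ exists for the time $\tau-f(p)$ and ends in $U$. Hence $W$ is open in $Y_\tau$, and
the flow identifies it with $U\times[0,\tau]$. Denote one-point compactifications by the superscript $+$.
Collapsing the complement of $W$ and then using the proper projection $W\to U$, we get a continuous map
$$
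Y_\tau\longrightarrow W^+\longrightarrow U^+=X_\tau/N_\tau .
$$
Its restriction to $X_\tau$ is the quotient map. Since $(X_\tau,N_\tau)$ is a triangulable pair, it follows that the map
$H_{n-1}(X_\tau)\to H_{n-1}(X_\tau,N_\tau)$ factors through $H_{n-1}(Y_\tau)=0$.
The exact sequence of the pair completes the proof.
\end{proof}

For a semialgebraic set $\Sigma\subset\C^n$ of real dimension at most $n$, we denote by $|dx|$ the absolute value of the restriction
of the form $dx_1\wedge\ldots\wedge dx_n$ to the smooth $n$-dimensional part of $\Sigma$.

\begin{corollary}\label{divergence}
There is a semialgebraic set $\Sigma\subset N$ of real dimension $n$ such that
$$
\int_\Sigma f^{-\alpha(f)}\,|dx|=\infty .
$$
\end{corollary}

\begin{proof}
Put $\alpha=\alpha(f)$ and choose $\omega$ and $\delta$ for which the exponent $\alpha$ occurs in \eqref{expansion}.
This choice can be made before that of $B$, so we may assume that $\omega$ is holomorphic near $B$.

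By Hardt's triviality theorem \cite[Chapter 9]{BCR}, after decreasing $\tau_0$ there is a semialgebraic homeomorphism
$N\cong N_{\tau_0}\times(0,\tau_0]$ under which $f$ becomes the second projection. Triangulate $N_{\tau_0}$, and let $\Sigma$
correspond to the product of the $(n-1)$-skeleton with $(0,\tau_0]$. By Lemma~\ref{localization}, the class $\delta(\tau_0)$
is represented by a simplicial cycle in $N_{\tau_0}$. Transporting it, we represent all the classes $\delta(\tau)$ by
semialgebraic cycles in $\Sigma\cap X_\tau$ with the same coefficients. By Fubini's theorem,
$$
\int_0^{\tau_0}\tau^{-\alpha}\,\Bigl|\int_{\delta(\tau)}\frac{\omega}{df}\Bigr|\,d\tau\ \le\ C'\int_\Sigma f^{-\alpha}\,|dx|
$$
for some constant $C'$. By \eqref{expansion}, for small $\tau$ the integrand on the left is at least a positive multiple of $1/\tau$.
\end{proof}

\subsection{From cycles to arcs}

As in \cite{Varchenko}, we read the divergence of an integral from a resolution of singularities.
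Here the resolution is applied to the real set $\Sigma$.

\begin{proposition}\label{arcs}
There exist a family of arcs $z$ and a positive integer $q$ such that $w_n(z)\le q\le\ord J(z)$ and
$$
\alpha(f)\ \ge\ \sum_{i=1}^n\min\Bigl((1-\eta)\frac{w_i(z)}{q},\ \eta\Bigr).
$$
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set from Corollary~\ref{divergence}. Choose a semialgebraic map which assigns to $x\in\Sigma$
a point $y\in B$ satisfying \eqref{near} with $\tau=f(x)$. The closure of its graph is a compact semialgebraic set of
dimension $n$. By the uniformization theorem \cite[Theorem 0.1]{BM}, it is the image of a compact
real analytic manifold $Z$ of dimension $n$ under a real analytic map $(x,y):Z\to B\times B$.
The function $f(x)$ on $Z$ is real and non-negative, and by continuity
\begin{equation}\label{onZ}
|x-y|\le Cf(x)^\eta,\qquad |df(y)|\le f(x)^{1-\eta}.
\end{equation}

In local coordinates $s_1,\ldots,s_n$ on $Z$, let $\Delta$ be the complex-valued determinant $\det(\partial x_i/\partial s_j)$.
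Since $x(Z)\supset\Sigma$, the integral of the density $f(x)^{-\alpha}|\Delta|\,|ds|$ over $\{f(x)>0\}$ diverges, where $\alpha=\alpha(f)$.
We discard the components of $Z$ on which $f(x)$ or $\Delta$ vanishes identically. By Hironaka's theorem
(see \cite[\S4]{BM}) we may assume that locally $f(x)$ and $|\Delta|^2$ are monomials in the coordinates multiplied by units.

By compactness, the integral diverges near the centre of one of these charts. Hence one of the coordinates,
say $s_1$, has the following property: if $d$ and $k$ are the orders of $f(x)$ and of $\Delta$ along $\{s_1=0\}$, then
$k+1\le\alpha d$. In particular $d>0$.

Put $t=s_1$ and $u_i=s_i$ for $i\ge2$, and replace $x$ and $y$ by their Taylor series. They become elements of $V^n$,
and \eqref{onZ} gives
\begin{equation}\label{orders}
\ord(x_i-y_i)\ge\eta d,\qquad \ord\frac{\partial f}{\partial x_i}(y)\ge(1-\eta)d\qquad\text{for all } i.
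\end{equation}
The origin is the only critical point of $f$ in $B$. So \eqref{onZ} also shows that $y$, and then $x$, vanishes
on $\{s_1=0\}$. Thus $x$ and $y$ are families of arcs. Since $\det D(x)=t\Delta$, one has
\begin{equation}\label{sum}
w_1(x)+\ldots+w_n(x)\le\alpha d .
\end{equation}

A substitution $t\mapsto t^b$ multiplies all the orders and all the weights by $b$. So we may assume, keeping \eqref{orders}
and \eqref{sum}, that $p=\eta d$ and $q=(1-\eta)d$ are integers. Note that $p\le q$.
By Lemma~\ref{truncation}(2) there is a family $z\equiv y\bmod t^q$ with $w_n(z)\le q$.
By \eqref{orders} one has $\ord J(z)\ge q$ and $z\equiv x\bmod t^p$. Lemma~\ref{truncation}(1) and \eqref{sum} yield
$$
\sum_{i=1}^n\min(w_i(z),p)=\sum_{i=1}^n\min(w_i(x),p)\le\alpha d .
$$
It remains to divide by $d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $\kappa_0=(1+\log\nu)/\nu$, so that $0<\kappa_0\le1$. Take a rational number $\kappa\in[\kappa_0,1]$ and apply
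Proposition~\ref{arcs} with $\eta=\kappa/(1+\kappa)$. The numbers $\lambda_i=w_{n+1-i}(z)/q$ satisfy
$1\ge\lambda_1\ge\ldots\ge\lambda_n>0$ and
$$
\alpha(f)\ \ge\ \frac1{1+\kappa}\sum_{i=1}^n\min(\lambda_i,\kappa).
$$
The function $\psi$ is increasing, $\psi(s)\le s$, and $\psi(\nu)=\nu\kappa_0$. Hence $\psi(\nu\lambda)\le\nu\min(\lambda,\kappa)$
for $0<\lambda\le1$, and therefore
\begin{equation}\label{almost}
\alpha(f)\ \ge\ \frac1{\nu(1+\kappa)}\sum_{i=1}^n\psi(\nu\lambda_i).
\end{equation}

On the other hand, Proposition~\ref{multiplicities} for the ideal $J$, together with \eqref{Teissier}, gives
$$
\lambda_1\cdots\lambda_j\ \ge\ \frac1{\mu^{(j)}}=\frac1{\nu_1\cdots\nu_j},\qquad j=1,\ldots,n.
$$
Put $a_i=\log(\nu\lambda_i)$ and $b_i=\log(\nu/\nu_i)$. Then all the partial sums $\sum_{i\le j}(a_i-b_i)$ are non-negative,
and $b_1\ge\ldots\ge b_n$ by \eqref{Teissier}. The function $g(s)=\psi(e^s)$ is differentiable, increasing and convex, so
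$g'(b_1)\ge\ldots\ge g'(b_n)>0$. Convexity and summation by parts give
$$
\sum_{i=1}^n\bigl(g(a_i)-g(b_i)\bigr)\ \ge\ \sum_{i=1}^ng'(b_i)(a_i-b_i)\ \ge\ 0 .
$$
Thus the sum in \eqref{almost} is at least $\sum_i\psi(\nu/\nu_i)$, which does not depend on $\kappa$.
We let $\kappa$ tend to $\kappa_0$ and note that $\nu(1+\kappa_0)=1+\nu+\log\nu$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates in terms of Milnor numbers.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The inequalities announced in the introduction correspond to different choices of $\nu$ in Theorem~\ref{main}.

\begin{corollary}\label{estimates}
Let $f:(\C^n,0)\to(\C,0)$ have an isolated critical point with Milnor number $\mu$ and multiplicity $m$. Then
\begin{align}
\alpha(f)&\ \ge\ \frac{n}{1+\mu^{1/n}+\log\mu^{1/n}}\ \ge\ 0.78\cdot\frac{n}{1+\mu^{1/n}}\,,\label{est1}\\
\alpha(f)&\ \ge\ \frac{m-1}{m+\log(m-1)}\,\sum_{i=1}^n\frac{\mu^{(i-1)}}{\mu^{(i)}}\,,\label{est2}\\
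\alpha(f)&\ \ge\ \frac23\,\sum_{i=1}^n\frac{\mu^{(i-1)}}{\mu^{(i)}+\mu^{(i-1)}}\,.\label{est3}
\end{align}
\end{corollary}

\begin{proof}
For \eqref{est1} take $\nu=\mu^{1/n}$. Since $\psi(s)\ge1+\log s$ for all $s>0$, one has
$\sum_i\psi(\nu/\nu_i)\ge n+\log(\nu^n/\mu)=n$. The second inequality follows from the elementary bound
$\log\nu\le0.28\,(1+\nu)$.

For \eqref{est2} take $\nu=\nu_1=m-1$. Then $\psi(\nu/\nu_i)=\nu/\nu_i$ for all $i$.

For \eqref{est3} take the solution $\nu>1$ of the equation $\nu=2(1+\log\nu)$. Then $1+\nu+\log\nu=3\nu/2$, and it
suffices to check that $\psi(\nu/r)/\nu\ge1/(1+r)$ for $r\ge1$. For $r\ge\nu$ the left hand side is $1/r$.
For $r=1$ both sides are equal to $1/2$. For $1\le r\le\nu$ the left hand side is an affine function of $\log r$, and the right hand side is
a convex function of $\log r$. So the inequality follows from its validity at the two endpoints.
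\end{proof}

The bound \eqref{est1} is strictly better than $n/(2\mu^{1/n})$ whenever $\mu>1$. Example~\ref{Brieskorn} shows that the
coefficient in \eqref{est2} cannot be made larger than $(m-1)/m$.

\begin{remark}
The minimal exponent is also defined for non-isolated critical points, and it does not increase under restriction to a smooth
subvariety: \cite{MP}. If the critical locus of $f$ has codimension $c\ge2$, then the restriction of $f$ to a generic $c$-dimensional subspace has an
isolated critical point. So Theorem~\ref{main} and Corollary~\ref{estimates} remain valid with $n$ replaced by $c$ and $\mu$
replaced by $\mu^{(c)}$.
\end{remark}

For $0<a\le n/2$, let $M(n,a)$ be the least Milnor number of an isolated critical point in $n$ variables with
$\alpha(f)\le a$. For example, $M(n,1)$ is the least Milnor number of a non-rational isolated hypersurface singularity in $\C^n$.

\begin{corollary}
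One has
$$
\frac na-1-\log\frac na\ \le\ M(n,a)^{1/n}\ <\ \frac na\,.
$$
In particular, $M(n,a)^{1/n}$ is asymptotic to $n/a$ as $n/a\to\infty$.
\end{corollary}

\begin{proof}
Put $\nu=M(n,a)^{1/n}$. The polynomial $x_1^d+\ldots+x_n^d$ with $d=\lceil n/a\rceil$ shows that $\nu\le d-1<n/a$.
By \eqref{est1} one has $n/a\le1+\nu+\log\nu\le1+\nu+\log(n/a)$.
\end{proof}

The logarithmic terms come from a single place in the proof. A direction in which the near-critical set is very thin contributes only $\eta$
to the sum in Proposition~\ref{arcs}, whereas a direction in which $f$ is a non-degenerate square contributes $1/2$ to $\alpha(f)$.
A proof of \eqref{question} along these lines would have to localize the vanishing cycles at different scales in
different directions.

\end{document}
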